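\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\bRep}{\mathbf{Rep}\,}
\newcommand{\bBun}{\mathbf{Bun}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}

\title{Torsors over a Dedekind scheme via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

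\begin{abstract}
Broshi described the torsors under a flat affine group scheme of finite
type over a Dedekind scheme in two ways: as exact tensor functors, and as
twists of a vector bundle with a line in a tensorial construction. We give
short, self-contained proofs. The Tannakian description follows from one
Yoneda-type computation with matrix coefficients. The functor is applied
only to representations of finite rank, no group action has to be
constructed, and exactness is used once.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $X$ is a Dedekind scheme: it is covered by finitely many open
spectra of Dedekind domains, and it need not be affine, connected or
separated. The group scheme $G$ is flat, affine and of finite type over
$X$. Products are taken over $X$ unless marked otherwise, and a subscript
denotes base change. Vector bundles have finite rank, and a
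\emph{subbundle} is a submodule that is locally a direct summand. A
\emph{representation} is a vector bundle with a linear action of $G$. A
\emph{tensorial construction} $t(V)$ is built from $V$ by finitely many
direct sums, tensor products, duals, symmetric powers and exterior powers,
where the degree of an exterior power may depend on the component of $X$.

Let $Y$ be an $X$-scheme. A \emph{$G_Y$-torsor} is an affine, faithfully
flat $Y$-scheme $P$ with a right action of $G_Y$ for which
$(p,g)\mapsto(p,pg)$ is an isomorphism $P\times G\to P\times_Y P$. We use
faithfully flat descent freely \cite[VIII]{SGA1}: vector bundles and their
maps descend along fpqc covers, and exactness, faithful flatness, finite
presentation and being an isomorphism can be tested on such a cover. In
particular, every equivariant map of $G_Y$-torsors is an isomorphism.

For $U\subset X$ open, write $\Rep_U G$ for the category of
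representations of $G_U$, and $\Bun_{Y_U}$ for that of vector bundles on
$Y_U$. As $U$ varies, these form fibered categories $\bRep G$ and
$\bBun_Y$. A \emph{tensor functor} $F:\bRep G\to\bBun_Y$ is a functor of
fibered categories that is $\OO_U$-linear and strong symmetric monoidal
over each $U$, compatibly with restriction. Morphisms of tensor functors
are natural transformations compatible with restriction, tensor products
and units. We call $F$ \emph{exact} if it preserves short exact sequences
over each $U$, and \emph{faithful} if it is faithful over each $U$. For a
$Y$-scheme $T$, we write $F|_T$ for $F$ followed by pullback to $T$. The
forgetful functor is $\omega:\bRep G\to\bBun_X$.

A $G_Y$-torsor $P$ and an object $W$ of $\Rep_U G$ have an associated
bundle $F_P(W)=P\times^G W$ on $Y_U$. It comes with isomorphisms
\begin{equation}\label{assoc}
  p_W:W_{T_U}\iso F_P(W)_{T_U}\quad(p\in P(T)),
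  \qquad (pg)_W=p_W\circ g,
\end{equation}
functorial in the $Y$-scheme $T$. By descent along $P\to Y$, a bundle with
such isomorphisms exists and is unique up to a unique compatible
isomorphism. The functor $F_P$ becomes the forgetful functor over $P$.
Hence it is an exact tensor functor, and it commutes with tensorial
constructions.

Our purpose is to prove the two main theorems of Broshi \cite{Br}. For a
line subbundle $L\subset t(V)$, let $\Aut(V,L)$ be the subgroup functor of
$GL(V)$ that stabilizes $L$.

\begin{thm}\label{main1}
The group $G$ has a representation $V$ such that $G\iso\Aut(V,L)$ for some
line subbundle $L$ of some tensorial construction $t(V)$.
\end{thm}

\begin{proof}
See Theorem~\ref{stabilizer}.
\end{proof}

\begin{thm}\label{main2}
For every $X$-scheme $Y$, the assignment $P\mapsto F_P$ is an equivalence,
functorial in $Y$, between:
\begin{enumerate}
\item[(i)] the groupoid of $G_Y$-torsors;
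\item[(ii)] the groupoid of exact tensor functors $\bRep G\to\bBun_Y$.
\end{enumerate}
If $Y$ is faithfully flat over $X$, all the functors in \textup{(ii)} are
faithful.
\end{thm}

\begin{proof}
See Theorem~\ref{equivalence}.
\end{proof}

In \cite[Theorem~1.2]{Br}, $Y$ is assumed faithfully flat and the functors
are assumed faithful, so Theorem~\ref{main2} contains that statement.

The remaining description of torsors follows from Theorem~\ref{main1} in
the usual way. A \emph{$Y$-twist} of $(V,L)$ is a vector bundle $\EE$ on
$Y$ with a line subbundle $\LL\subset t(\EE)$, such that $(\EE,\LL)$ is
fppf-locally isomorphic to $(V_Y,L_Y)$.

\begin{cor}\label{twists}
Let $(V,L)$ be as in Theorem~\ref{main1}. For every $X$-scheme $Y$, the
assignment $P\mapsto(F_P(V),F_P(L))$ is an equivalence, functorial in $Y$,
from $G_Y$-torsors to $Y$-twists of $(V,L)$.
\end{cor}

\begin{proof}
The pair $(F_P(V),F_P(L))$ is a twist because the fppf cover $P\to Y$
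trivializes it. Conversely, for a twist $(\EE,\LL)$, the functor
$Q=\Isom((V_Y,L_Y),(\EE,\LL))$ is a closed subscheme of the affine
$Y$-scheme $\Isom(V_Y,\EE)$. It is fppf-locally $G_Y$, hence a torsor. Its
points provide the isomorphisms \eqref{assoc} for $\EE$ and $\LL$, so
$(\EE,\LL)\cong(F_Q(V),F_Q(L))$. If the twist comes from $P$, then
$p\mapsto p_V$ is a map of torsors $P\to Q$, hence an isomorphism.
\end{proof}

We now compare our argument with earlier ones. Over a field,
Theorem~\ref{main2} goes back to Saavedra \cite[II.4.2]{Sa} and Nori
\cite[\S2]{No}. Broshi, following Nori, extends $F$ to flat comodules of
infinite rank and checks that the extension is monoidal, exact and
compatible with direct limits. He then transports it to affine
$G$-schemes, evaluates it on schemes with trivial action, builds an action
on $F(G)$, and compares $F$ with the associated bundle functor. The
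theorem can also be reached through Tannaka duality for stacks
\cite{Lu,Sc1,HR}, again after extending $F$ to a larger category. A third
route is Tonini's reconstruction theorem \cite{To}, which rests on his
theory of sheafification of linear functors. Wedhorn \cite{We} deduces
from it a description of torsors with no flatness or faithfulness
hypothesis, so the removal of these hypotheses is not new.

None of these steps or theories is needed here. We show directly that
$\varinjlim F(V)$, taken over the subrepresentations $V\subset\OO_G$,
represents the isomorphisms between $F$ and $\omega$ (Lemma~\ref{key}).
The case $F=\omega$ of the same lemma says that $G=\Aut^\otimes(\omega)$.
The action, the torsor identity and the comparison of $F$ with $F_P$ are
then formal, and exactness serves only to show that the fibers are
nonempty.

The simplification lies in this organization, and the ingredients have
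precedents. The algebra is Nori's $F(\OO_G)$. The closest proof in outline
is that of Deligne and Milne \cite[Theorem~3.2]{DM}, who represent the
functor of tensor isomorphisms over a field. Viewing a fiber functor as a
filtered colimit of representable functors is standard; see
\cite[\S3]{Sc2}. Our test for faithful flatness is an elementary form of
arguments in \cite{Lu}, \cite[\S4]{HR} and \cite[\S4.1]{Sc3}.
Lemma~\ref{serre} and its proof are Serre's \cite[\S1.5]{Se}. For
Theorem~\ref{main1} we claim no new method. We use Chevalley's argument
\cite[5.1]{Bo} inside $\End(V)$, as Milne does over Dedekind domains
\cite{Mi}, and add a patching step for general $X$. The two theorems are
proved independently of each other.

\section{Representations over Dedekind schemes}\label{reps}

We regard $\OO_G$ as a quasicoherent Hopf algebra on $X$, with
comultiplication $\Delta$ and counit $\eps$. It is a comodule over itself
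through $\Delta$, which corresponds to the action $(gf)(h)=f(hg)$. Since
$\OO_G$ is flat, kernels and images of comodule maps are subcomodules. We
need two facts about $X$. A torsion-free coherent sheaf is a vector
bundle, and a quasicoherent sheaf is the directed union of its coherent
subsheaves \cite[9.4.9]{EGA}.

Let $\VV$ be the set of coherent subcomodules of $\OO_G$ that contain $1$.
They are torsion-free, so they are representations. The smallest is
$\OO_X$. For $V,V'\in\VV$, the image $VV'$ of the multiplication map
$V\otimes V'\to\OO_G$ lies in $\VV$ and contains $V$ and $V'$. Thus $\VV$
is directed.

\begin{lemma}\label{serre}
We have $\OO_G=\varinjlim_{V\in\VV}V$.
\end{lemma}

\begin{proof}
For a coherent subsheaf $M\subset\OO_G$ containing $1$, let $V_M$ be the
kernel of
\[
  \OO_G\xrightarrow{\ \Delta\ }\OO_G\otimes\OO_G
  \longrightarrow(\OO_G/M)\otimes\OO_G .
\]
This is a comodule map when the target has the coaction $1\otimes\Delta$,
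so $V_M$ is a subcomodule. Applying $1\otimes\eps$ gives $V_M\subset M$.
Hence $V_M\in\VV$. The targets have direct limit zero as $M$ grows, so the
$V_M$ exhaust $\OO_G$.
\end{proof}

Let $W$ be in $\Rep_U G$, and let $\lambda:W\to\OO_U$ be a linear form,
not necessarily invariant. Its \emph{matrix coefficient map} is
\[
  c_\lambda:W\to\OO_G|_U,\qquad c_\lambda(w)(g)=\lambda(gw).
\]
This map is equivariant, and it depends linearly on $\lambda$. As $W$ is
coherent and $U$ is quasicompact, Lemma~\ref{serre} shows that $c_\lambda$
factors through $V|_U$ for some $V\in\VV$. Let $f$ be a map of
representations into $W$, let $\mu$ be a linear form on a representation
$W'$, and let $V\in\VV$. The defining formula gives
\begin{equation}\label{coeff}
\begin{aligned}
  c_{\lambda\circ f}&=c_\lambda\circ f, &\qquad
  c_{\lambda\otimes\mu}(w\otimes w')&=c_\lambda(w)\,c_\mu(w'),\\
  \eps\circ c_\lambda&=\lambda, &
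  c_{\eps|V}(v)&=v.
\end{aligned}
\end{equation}
The rest of this section is not used in \S\ref{tannaka}.

\begin{thm}\label{stabilizer}
There are a representation $V$, a tensorial construction $t(V)$ and a line
subbundle $L\subset t(V)$ such that $G\iso\Aut(V,L)$.
\end{thm}

\begin{proof}
By Lemma~\ref{serre}, some $V\in\VV$ generates the algebra $\OO_G$. Each
local section $v=c_{\eps|V}(v)$ of $V$ is a matrix coefficient of $V$, so
$G\to\End(V)$ is a closed immersion. Since $X$ is noetherian, there is an
$n$ such that its ideal is locally generated by polynomials of degree at
most $n$.

Cover $X$ by dense affine opens $X_1,\dots,X_s$. Choose $r$ such that
$V^*$ is generated by $r$ sections over each of them, and put
\[
  E=\bigoplus_{m=0}^n\Sym^m(V^{\oplus r}).
\]
Fix $j$ and generators $\lambda_1,\dots,\lambda_r$ of $V^*|_{X_j}$. Send
$(v_1,\dots,v_r)$ to the function $u\mapsto\sum_i\lambda_i(uv_i)$ on
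$\End(V)$, and extend multiplicatively. Over $X_j$, this gives a
surjection $e\mapsto f_e$ from $E$ onto the polynomials of degree at most
$n$, with
\[
  f_{ge}(u)=f_e(ug)\qquad(g\in GL(V)).
\]
Let $N_j\subset E$ be the coherent subsheaf on $X$ of those $e$ for which
$f_e$ vanishes on $G$ over $X_j$. Since $\OO_G$ is torsion-free, so is
$E/N_j$, and therefore $N_j$ is a subbundle. It is $G$-stable, because the
coaction map $N_j\to(E/N_j)\otimes\OO_G$ vanishes on the dense open $X_j$
and has torsion-free target.

Conversely, let $T$ be an $X_j$-scheme and let $g\in GL(V)(T)$ stabilize
$(N_j)_T$. For every local section $e$ of $N_j$ we have
$f_e(g)=f_{ge}(1)=0$, since $1\in G(T)$. These $f_e$ generate the ideal of
$G$, so $g\in G(T)$. As the $X_j$ cover $X$, it follows that $G$ is the
stabilizer of the subbundle $N=\bigoplus_jN_j$ of $E^{\oplus s}$.

Let $d$ be the locally constant rank of $N$, and take
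$L=\bigwedge^dN\subset t(V)=\bigwedge^d(E^{\oplus s})$. Extending a local
basis of $N$ to one of $E^{\oplus s}$ shows that
$N_T=\{e\mid e\wedge L_T=0\}$ for every $X$-scheme $T$. Hence $L$ and $N$
have the same stabilizer.
\end{proof}

\begin{remark}
The proof of \cite[Theorem~3.5]{Br} writes the polynomials on $\End(V)$ as
$\Sym(V\otimes V^*)$. Translation acts on only one of the two factors, so
it is not the action carried by the tensorial construction $V\otimes V^*$.
This is why we use $V^{\oplus r}$ and the cover $\{X_j\}$.
\end{remark}

\section{The Tannakian description}\label{tannaka}

Fix an $X$-scheme $Y$ and a tensor functor $F:\bRep G\to\bBun_Y$. We
identify $F(W\otimes W')$ with $F(W)\otimes F(W')$, and $F(\OO_X)$ with
$\OO_Y$. Consider the quasicoherent $\OO_Y$-module
\[
  A=\varinjlim_{V\in\VV}F(V),
\]
with its canonical maps $\iota_V:F(V)\to A$. Applying $F$ to the maps
$V\otimes V'\to VV'$ makes $A$ a commutative $\OO_Y$-algebra with unit
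$\iota_{\OO_X}$. Indeed, the associative, commutative and unit laws of
$\OO_G$ are equalities between maps of representations with sources
$V\otimes V'\otimes V''$, $V\otimes V'$ and $\OO_X\otimes V$, and $F$
preserves these equalities.

For $W$ in $\Rep_U G$ and a linear form $\lambda$ on $W$, view $c_\lambda$
as a map $W\to V|_U$ with $V\in\VV$, and set
\[
  a_\lambda=\iota_V\circ F(c_\lambda):F(W)\to A|_{Y_U}.
\]
This does not depend on $V$, since $\VV$ is directed. It is linear in
$\lambda$ and compatible with shrinking $U$. By \eqref{coeff},
\begin{equation}\label{rules}
  a_{\lambda\circ f}=a_\lambda\circ F(f),\qquad
  a_{\lambda\otimes\mu}(x\otimes x')=a_\lambda(x)\,a_\mu(x'),\qquad
  a_{\eps|V}=\iota_V .
\end{equation}

\begin{lemma}\label{key}
Let $T$ be a $Y$-scheme. There is a bijection, functorial in $T$, between
$\OO_T$-algebra maps $\varphi:A_T\to\OO_T$ and isomorphisms of tensor
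functors $\theta:F|_T\to\omega|_T$. It is characterized by
\begin{equation}\label{yoneda}
  \lambda\circ\theta_W=\varphi\circ a_\lambda
\end{equation}
for all open $U\subset X$, all $W$ in $\Rep_U G$ and all linear forms
$\lambda$ on $W$.
\end{lemma}

\begin{proof}
We omit pullbacks to $T$ from the notation, and at first we ignore
products. Let $\varphi$ be any $\OO_T$-linear map. Since $W$ is locally
free and $a_\lambda$ is linear in $\lambda$, formula \eqref{yoneda}
defines a unique family of maps $\theta_W$ compatible with restriction.
The family is natural in $W$ by the first rule in \eqref{rules}.
Conversely, let $\theta$ be a natural transformation compatible with
restriction. The maps $\eps\circ\theta_V$, for $V\in\VV$, are compatible
with inclusions, so they define a linear map $\varphi$ with
$\varphi\circ\iota_V=\eps\circ\theta_V$. It satisfies \eqref{yoneda},
because
\[
  \varphi\circ a_\lambda=\eps\circ\theta_V\circ F(c_\lambda)
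  =\eps\circ c_\lambda\circ\theta_W=\lambda\circ\theta_W .
\]
By the third rule in \eqref{rules}, no other $\varphi$ does. Thus linear
maps $\varphi$ correspond bijectively to natural transformations $\theta$.

Now take local sections $x$ of $F(W)$ and $x'$ of $F(W')$. By the second
rule in \eqref{rules},
\begin{align*}
  (\lambda\otimes\mu)\bigl(\theta_{W\otimes W'}(x\otimes x')\bigr)
    &=\varphi\bigl(a_\lambda(x)\,a_\mu(x')\bigr),\\
  (\lambda\otimes\mu)\bigl(\theta_W(x)\otimes\theta_{W'}(x')\bigr)
    &=\varphi\bigl(a_\lambda(x)\bigr)\,\varphi\bigl(a_\mu(x')\bigr).
\end{align*}
Locally, the forms $\lambda\otimes\mu$ span $(W\otimes W')^*$, and every
section of $A$ has the form $a_\lambda(x)$. So $\theta$ respects tensor
products if and only if $\varphi$ is multiplicative. Also $\theta_{\OO_X}$
is multiplication by $\varphi(1)$. Hence algebra maps correspond to
morphisms of tensor functors.

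Finally, every morphism of tensor functors $\theta$ is invertible, by the
usual duality argument \cite[Proposition~1.13]{DM}. The images under $F$
of $W^*\otimes W\to\OO_U$ and $\OO_U\to W\otimes W^*$ identify $F(W^*)$
with $F(W)^*$. Naturality of $\theta$ for these two maps says that the
transpose of $\theta_{W^*}$ is a left and a right inverse of $\theta_W$.
\end{proof}

Let $P_F$ be the functor on $Y$-schemes for which $P_F(T)$ is the set of
isomorphisms of tensor functors $p:\omega|_T\to F|_T$. Each $g\in G(T)$
acts on all representations and so gives an automorphism of $\omega|_T$.
Thus $G_Y$ acts on $P_F$ on the right, by $pg=p\circ g$.

\begin{lemma}\label{torsor}
If $F$ is exact, then $P_F$ is a $G_Y$-torsor.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}, applied to $\theta=p^{-1}$, the affine $Y$-scheme
$\Spec A$ represents $P_F$.

Apply the same lemma to $\omega$ in place of $F$. The algebra is then
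$\OO_G$, by Lemma~\ref{serre}, and $a_\lambda=c_\lambda$. If $\varphi$ is
evaluation at $g\in G(T)$, then \eqref{yoneda} reads
$\lambda(\theta_W(w))=\lambda(gw)$, so $\theta$ is the action of $g$.
Therefore $G(T)$ is the full group of tensor automorphisms of $\omega|_T$.
Any two points of $P_F(T)$ thus differ by a unique element of $G(T)$,
which means that $P_F\times G\iso P_F\times_YP_F$.

The module $A$ is flat, being a direct limit of vector bundles. It remains
to show that $A\otimes k(y)\neq0$ for each $y\in Y$. For $V\in\VV$, the
counit splits $\OO_X\to V$ as a map of modules. So $V/\OO_X$ is a
representation, and exactness gives an exact sequence of vector bundles
\[
  0\to\OO_Y\to F(V)\to F(V/\OO_X)\to0 .
\]
Such a sequence splits locally, so $1\neq0$ in $F(V)\otimes k(y)$. This
holds for every $V$, so $1\neq0$ in the direct limit $A\otimes k(y)$.
\end{proof}

\begin{remark}
The counit is not equivariant in general, so $F$ cannot be applied to it.
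For this reason we pass to fibers, instead of asserting as in the proof of
\cite[Lemma~4.4]{Br} that $\OO_Y$ is a direct summand of $A$.
\end{remark}

\begin{thm}\label{equivalence}
The functors $P\mapsto F_P$ and $F\mapsto P_F$ are quasi-inverse
equivalences between $G_Y$-torsors and exact tensor functors
$\bRep G\to\bBun_Y$, compatible with base change in $Y$. If $Y$ is
faithfully flat over $X$, every exact tensor functor is faithful.
\end{thm}

\begin{proof}
Let $P$ be a torsor. By \eqref{assoc}, $p\mapsto(p_W)_W$ is an equivariant
map $P\to P_{F_P}$. The target is a torsor by Lemma~\ref{torsor}, so this
map is an isomorphism.

Let $F$ be exact, and put $P=P_F$. By the definition of $P_F$, the
components $p_W$ of its points satisfy \eqref{assoc} with $F(W)$ in place
of $F_P(W)$. The uniqueness of the associated bundle gives isomorphisms
$F_P(W)\iso F(W)$. They form an isomorphism of tensor functors, since over
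the cover $P\to Y$ they become the composite
$F_P|_P\cong\omega|_P\cong F|_P$ defined by the universal point. Both
comparison isomorphisms are defined by the tautological maps $p_W$, so
they are natural in $P$ and $F$ and commute with base change in $Y$.

If $Y$ is faithfully flat over $X$, then so is $P$. Hence
$F|_P\cong\omega|_P$ is faithful, and therefore so is $F$.
\end{proof}

\end{document}
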